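\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{stmaryrd}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FANF}{\ensuremath{\mathrm{FAN}_{\mathrm{full}}}\xspace}
\newcommand{\FAND}{\ensuremath{\mathrm{FAN}_{\Delta}}\xspace}
\newcommand{\FANc}{\ensuremath{\mathrm{FAN}_{c}}\xspace}
\newcommand{\FANM}{\ensuremath{\mathrm{FAN}_{\mathrm{mon}}}\xspace}
\newcommand{\FANP}[1]{\ensuremath{\mathrm{FAN}_{\Pi^0_{#1}}}}
\newcommand{\UCT}{\ensuremath{\mathrm{UCT}}\xspace}
\newcommand{\IZFp}{\ensuremath{\mathrm{IZF}^{+}}\xspace}
\newcommand{\ext}[1]{\llbracket #1 \rrbracket}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\val}{val}
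\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Separating the Fan Theorems in the Presence of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky and Diener separated four versions of the Fan Theorem over IZF. We show that the hierarchy remains strict under Relativized Dependent Choice and the Presentation Axiom, even after it is refined by the uniform continuity theorem, the fan theorem for monotone $\Pi^0_1$-bars, and the fan theorems for $\Pi^0_n$-bars for all $n$. Each separation comes from a Heyting-valued model in which the stronger principle is false. We also prove the conjecture of Lubarsky and Rathjen that only the trivial implications hold among the four fan theorems, their weak versions, and conjunctions of these.
\\ {\bf keywords:} fan theorems, uniform continuity, dependent choice, Heyting-valued models
\\ {\bf AMS 2020 MSC:} 03C90, 03E70, 03F50, 03F60
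\end{abstract}

\section{Introduction}

We first fix some terminology. Members of Cantor space $2^\NN$ are called paths, and members of $2^*$ strings. The length of a string $u$ is $|u|$, concatenation is written $u*v$, and $\overline\alpha n$ is the initial segment of $\alpha$ of length $n$. The set of paths through $u$ is $[u]$; for $B\subseteq 2^*$ we put $[B]=\bigcup_{u\in B}[u]$, and say that $\alpha$ {\bf meets} $B$ if $\alpha\in[B]$. The usual measure on $2^\NN$, or on a power of it, is $\mu$.

A {\bf bar} is a set of strings which every path meets. It is {\bf uniform} if it has a finite subset $F$ with $[F]=2^\NN$, and {\bf half-uniform} if it has a finite subset $F$ with $\mu[F]\ge 1/2$. Bars are classified by how they are defined from a decidable set $S$. A {\bf $c$-bar} has the form
\[ u\in B\iff \forall v\in 2^*\ (u*v\in S), \]
and a {\bf $\Pi^0_n$-bar} has the form
\[ u\in B\iff \forall m_1\,\exists m_2\cdots\ (u,m_1,\dots,m_n)\in S, \]
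with $n$ alternating number quantifiers. A bar is {\bf monotone} if it is closed under extensions. These are the principles to be compared.
\begin{quote}
\begin{tabular}{lp{8.3cm}}
\FAND: & All decidable bars are uniform.\\
\FANc: & All $c$-bars are uniform.\\
\UCT: & All pointwise continuous $f:2^\NN\to\RR$ are uniformly continuous.\\
\FANM: & All monotone $\Pi^0_1$-bars are uniform.\\
\FANP{n}: & All $\Pi^0_n$-bars are uniform.\\
\FANF: & All bars are uniform.
\end{tabular}
\end{quote}
Each of the fan theorems has a {\bf Weak} version, whose conclusion is only that the bar is half-uniform.

These principles are used to classify theorems of Bishop-style analysis \cite{Die}, where Dependent Choice is available. In that setting \UCT is equivalent to the same statement for $[0,1]$, and for arbitrary compact metric spaces \cite{BD}. It follows from \FANM \cite{DL} and implies \FANc \cite{B06}. So we have
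\begin{equation}\label{chain}
\begin{split}
\FANF\implies\cdots&\implies\FANP{3}\implies\FANP{2}\implies\FANP{1}\\
&\implies\FANM\implies\UCT\implies\FANc\implies\FAND.
\end{split}
\end{equation}
Here is the earlier work on the converses.

\begin{itemize}
\item Recursive realizability refutes \FAND and its Weak version (see \cite{Bee}). Fourman and Hyland \cite{FH} gave a Heyting-valued model in which \FANF fails, and Berger \cite{B10} separated \FAND from \FANc over a weak base theory.

\item Lubarsky and Diener \cite{LD} separated \FAND, \FANc, \FANP{1} and \FANF over IZF. They note that Dependent Choice fails in most or all of their Kripke models, and that the models do not satisfy the negations of the principles. They ask for separations with choice, with negations, and by Heyting algebras, and they ask about the Weak versions and about \FANP{n}. Lubarsky \cite{Lub} later reproved one of their results by other methods.

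\item The $\Pi^0_1$-bar used in \cite{LD} is not monotone, so that paper does not separate any two neighbors among \FANc, \UCT, \FANM and \FANP{1}. Kawai \cite{Kaw} suggests that \FANM is strictly stronger than \UCT, and records as open whether it is equivalent to \FANP{1}.

\item Lubarsky and Rathjen \cite{LR} showed that Weak \FAND does not imply \FAND, even with Dependent Choice. They conjectured complete independence between the four fan theorems of \cite{LD} and their Weak versions: Weak \FANF should not imply \FAND, together with \FAND it should not imply \FANc, and so on; and \FAND should not imply Weak \FANc, and so on.
\end{itemize}

Our aim is to settle these problems. Let \IZFp be IZF together with Relativized Dependent Choice (Dependent Choice for definable classes) and the Presentation Axiom. The latter says that every set is the image of a projective set, meaning a set $P$ such that every $P$-indexed family of inhabited sets has a choice function.

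\begin{Thm}\label{main}
For each line of the following table there is a non-trivial complete Heyting algebra whose model satisfies \IZFp, the entry on the left, and the negation of the entry on the right.
\begin{center}\upshape
\begin{tabular}{ll}
true & false\\ \hline
 & Weak \FAND\\
\FAND & Weak \FANc\\
\FANc & \UCT\\
\UCT & Weak \FANM\\
\FANM & Weak \FANP{1}\\
\FANP{n} \ (any one $n\ge1$) & Weak \FANP{n+1}\\
\FANP{n} for all $n$ & Weak \FANF
\end{tabular}
\end{center}
In particular no implication in \eqref{chain} reverses over \IZFp.
\end{Thm}

\begin{Thm}\label{weak}
If ZF is consistent, then \IZFp together with Weak \FANF is consistent with each of the following:
\begin{enumerate}
\item $\neg\FAND$;
\item $\FAND+\neg\FANc$;
\item $\UCT+\neg\FANM$, and hence $\FANc+\neg\FANP{1}$;
\item $\neg\FANF$ together with \FANP{n} for all $n$.
\end{enumerate}
\end{Thm}

Together these prove the conjecture of \cite{LR}. Indeed, suppose that one of the eight principles considered there does not follow trivially from any member of some list of the others. Then it does not follow from their conjunction either: use Theorem~\ref{main} if it is a Weak principle, and Theorem~\ref{weak} if not. We will also see that \eqref{chain} stays strict when Markov's Principle is added.

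As for the method, every topological model satisfies \FANF \cite{FH}, while the usual way to get choice in such a model is to refine covers to clopen partitions \cite{Mos,HL}. We keep the partitions and remove the points, by using a countably directed inverse system of spaces. Each path in the model appears at some stage of the system, and is barred at a later one. No single stage makes the bar uniform. A bar of restricted complexity, on the other hand, has all of its parameters at one stage, and so can be studied by classical topology.

The meta-theory is ZFC. Items 2--4 of Theorem~\ref{weak} use an additional hypothesis on null sets, which is consistent with ZFC.

Section~\ref{s:H} describes the models in general, and Section~\ref{s:stages} a construction shared by most of them. The separations are given in order from the weakest principle to the strongest. We end with Markov's Principle and a few questions.

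\section{Heyting-Valued Models with Choice}\label{s:H}

\begin{Def}
A {\bf system} consists of non-empty topological spaces $S_C$, indexed by a partial order of {\bf stages}, and commuting continuous maps $S_{C'}\to S_C$ for $C\le C'$. Every countable set of stages must have an upper bound, and every open subset of $S_C$ must be a countable union of clopen sets. A {\bf condition} of stage $C$ is a clopen subset of $S_C$.
\end{Def}

We identify subsets of $S_C$, and functions on $S_C$, with their pullbacks to later stages. A countable (possibly empty) family of conditions $a_n$ {\bf covers} $a$ if $a\subseteq\bigcup_n a_n$ at some stage, and hence at all later ones. Let $H$ consist of those sets $U$ of conditions which contain every condition covered by countably many members of $U$. Covering is transitive, because the stages are countably directed, and it is preserved by intersecting with a condition. So $H$ is a complete Heyting algebra under inclusion. Meets are intersections, and $a\in\bigvee_iU_i$ iff countably many members of $\bigcup_iU_i$ cover $a$. It is non-trivial because no $S_C$ is empty. A condition is identified with the element of $H$ that it generates.

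The model of the system is the Heyting-valued universe $V^H$. It satisfies IZF, and its natural numbers are those of the ground model $V$, so that number quantifiers are interpreted by countable meets and joins \cite{Gra}. We write $a\Vdash\phi$ for $a\in\ext\phi$, and $\Vdash\phi$ for $\ext\phi=\top$.

\begin{Lem}\label{mix}
If $a\Vdash\exists y\,\phi(y)$, then $a\Vdash\phi(y)$ for some name $y$.
\end{Lem}
\begin{proof}
Cover $a$ by conditions $a_n\Vdash\phi(y_n)$. Pass to a common stage and make the $a_n$ disjoint. Define $y$ on $\bigcup_n\mathrm{dom}(y_n)$ by $y(z)=\bigvee_n(a_n\wedge y_n(z))$, reading $y_n(z)$ as $\bot$ where it is undefined. Then $a_n\Vdash y=y_n$, so each $a_n$ forces $\phi(y)$, and hence so does $a$.
\end{proof}

\begin{Pro}
The model of any system satisfies \IZFp.
\end{Pro}
\begin{proof}
Suppose $a$ forces $\psi(y_0)$ and $\forall y\,(\psi(y)\to\exists z\,(\psi(z)\wedge\phi(y,z)))$. By Lemma~\ref{mix}, choose names recursively with $a\Vdash\psi(y_{n+1})\wedge\phi(y_n,y_{n+1})$. The name for $n\mapsto y_n$ witnesses Relativized Dependent Choice.

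Given a name $y$, index by ordinals $j$ all pairs $(a_j,z_j)$ with $z_j\in\mathrm{dom}(y)$ and $a_j\in y(z_j)$. Let $P$ be the name containing the canonical name $\hat\jmath$ with value $a_j$. Distinct ordinals are forced to be unequal, so any assignment of names to the $j$'s names a function on $P$. In particular $j\mapsto z_j$ maps $P$ onto $y$. If $a\Vdash\forall i\in P\,\exists w\,\phi(i,w)$, choose $w_j$ with $a\cap a_j\Vdash\phi(\hat\jmath,w_j)$. Then $a$ forces $j\mapsto w_j$ to be a choice function. So $P$ is projective.
\end{proof}

If $\Vdash\gamma\in\NN^\NN$, then each $\gamma(n)$ is decided on a countable clopen partition, and all of these partitions are present at one stage. So $\gamma$ is given by a continuous map $S_C\to\NN^\NN$. Conversely, every such map names a sequence. The same goes for paths and for decidable sets of strings.

\begin{Def}
A {\bf positive formula} of stage $C$ is built from conditions of stage $C$ by countable conjunctions and disjunctions. For $C'\ge C$, its {\bf value} $\val_{C'}(\phi)$ is the open subset of $S_{C'}$ obtained by reading disjunction as union, and conjunction as the interior of the intersection.
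\end{Def}

A positive formula also has an evident interpretation in $H$. By continuity of the maps, its value can only grow from one stage to a later one.

\begin{Lem}\label{truth}
For $\phi$ positive, $a\Vdash\phi$ iff $a\subseteq\val_{C'}(\phi)$ at some stage $C'$.
\end{Lem}
\begin{proof}
By induction on $\phi$. For a condition this is the definition. For a conjunction, take an upper bound of the stages that work for the conjuncts, and use that $a$ is open. If $a\Vdash\bigvee_n\phi_n$, cover $a$ by countably many conditions each forcing some $\phi_n$, and again take an upper bound. Conversely, each $\val_{C'}(\phi_n)$ is a countable union of conditions, and these force $\phi_n$ inductively.
\end{proof}

In particular $\Vdash\neg\phi$ if the value of $\phi$ is empty at all stages. Call a name $B$ for a set of strings {\bf positive} if each statement $u\in B$ is given by a positive formula. Then ``$\alpha$ meets $B$'' is positive as well. So are ``$B$ is uniform'' and ``$B$ is half-uniform'', both of which have the form $\bigvee_F\bigwedge_{u\in F}u\in B$.

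All of the principles in \eqref{chain} except \FANF concern positive sets. For \FANM we always write the bar in the form $\forall v\,\forall m\ (u*v,m)\in S$, which makes monotonicity automatic. For \UCT, let $Q$ be the countable set of paths $u*000\cdots$. For a family of reals $(r_q)_{q\in Q}$ let
\begin{equation}\label{osc}
B_k=\{u\mid \forall q,q'\in Q\cap[u]\ \ |r_q-r_{q'}|\le2^{-k}\}.
\end{equation}
The family is the restriction of a pointwise continuous function iff every $B_k$ is a bar, and that function is uniformly continuous iff every $B_k$ is uniform. By countable choice the family is given by a double sequence of rational approximations. Thus the $r_q$ are continuous real functions on some $S_C$, and $u\in B_k$ is a conjunction of conditions, whose value is the interior of the set where the inequalities in \eqref{osc} hold.

Finally, in verifying any of our principles we may assume that its hypothesis has truth value $\top$. For if $a$ forces the hypothesis, we can mix the given instance on $a$ with a trivial instance on the complement of $a$, as in Lemma~\ref{mix}.

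\section{\FAND is not Provable, even from Weak \FANF}

Both models in this section use a space with two topologies. The coarse one determines the conditions, and the fine one determines which sets of points may be discarded.

\begin{Pro}
There is a system whose model satisfies $\neg$Weak \FAND.
\end{Pro}
\begin{proof}
For $p\subseteq2^*$ let $w(p)=\sum_{u\in p}2^{-|u|}$, and let $X=\{p\mid w(p)<1/2\}$. The coarse topology is the product topology. The fine topology is given by the metric $w(p\triangle q)$, and is completely metrizable. The stages are the finely comeager sets $G\subseteq X$ under reverse inclusion, and $S_G$ is $G$ with the coarse topology. Let $B$ be the decidable set with $\ext{u\in B}=\{p\mid u\in p\}$. The value of ``$B$ is half-uniform'' is always empty.

Let $\alpha:G\to2^\NN$ be a path. The value of ``$\alpha$ meets $B$'' is $W=\{p\in G\mid\alpha(p)\in[p]\}$, which is open in $G$ in both topologies. Given $p\in G$ and a large $m$, let $u=\overline{\alpha(p)}m$. Choose $k\ge m$ so that $\alpha(q)\in[u]$ for all $q\in G$ which agree with $p$ on strings shorter than $k$. Add to $p$ all extensions of $u$ of length $k$. The result is a point of $X$ within $2^{-m}$ of $p$, and all points of $G$ close enough to it are in $W$. So $W$ is finely dense, hence comeager. At the stage $W$ the value is everything. Thus $B$ is a bar.
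\end{proof}

For the second model we add random paths, as Yu and Simpson \cite{YS} did in the classical setting. Fix, for here and later, a partition of $\NN$ into consecutive intervals $J_n$ of length $n+2$. Let
\[ X=\prod_n\bigl(\{\infty\}\cup(\NN\times2^{J_n})\bigr). \]
In the fine topology each factor is discrete. In the coarse topology each factor is the one-point compactification of $\NN\times 2^{J_n}$. A stage is a pair $(D,G)$, where $D\subseteq\omega_1$ is countable, $G\subseteq X\times(2^\NN)^D$, and the section $G_p$ is conull for finely comeager many $p$. Its space is $G$, with the product topology in which $X$ is coarse. A later stage has a larger $D$ and projects into $G$.

Put $u$ into $B_p$ if, for some $n$, we have $p_n=(t,s)$, $t\le|u|$, $\max J_n<|u|$, and $u\res J_n\ne s$. This is a coarsely clopen property of $p$, so it defines a decidable set $B$ in the model.

\begin{Lem}
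$\Vdash$ ``$B$ is a bar which is not uniform.''
\end{Lem}
\begin{proof}
A path meets $B_p$ iff it differs from $s$ on $J_n$ for some $p_n=(t,s)$. So some path misses $B_p$, and ``$B$ is uniform'' always has empty value.

Let $\alpha:G\to2^\NN$ be continuous, and let $X_1$ be the set of $p$ with $G_p$ conull. Fix $\varepsilon>0$ and a non-empty basic finely open set $U$. Take $n$ beyond the coordinates that $U$ restricts, with $2^{-n-2}<\varepsilon$, and take $p\in U\cap X_1$ with $p_n=\infty$. For some $s\in2^{J_n}$,
\begin{equation}\label{vote}
\mu\{\rho\mid\alpha(p,\rho)\res J_n\ne s\}>1-\varepsilon .
\end{equation}
The measure of the section of an open set is lower semicontinuous in $p$. So \eqref{vote} persists on a coarse neighborhood of $p$ in $X_1$. That neighborhood includes the trace on $X_1$ of a non-empty finely open subset of $U$ on which the $n$th coordinate is $(t,s)$, for some large $t$. It follows that, for comeager many $p$, the path $\alpha(p,\rho)$ meets $B_p$ with probability greater than $1-\varepsilon$. As $\varepsilon$ was arbitrary, the value of ``$\alpha$ meets $B$'' is itself a stage.
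\end{proof}

\begin{Lem}
$\Vdash$ Weak \FANF.
\end{Lem}
\begin{proof}
Suppose $\Vdash$ ``$A$ is a bar.'' Every condition is a countable union of rectangles $a\times r$, where $a$ is one of the countably many coarsely clopen subsets of $X$, and $r$ is clopen in $(2^\NN)^{\omega_1}$. For each $u$ and $a$ choose countably many $r$ with $a\times r\Vdash u\in A$, so that their union $R_{u,a}$ has the largest possible measure. Any other such $r$ is contained in $R_{u,a}$ up to a null set. Let
\[ A_0(p,\rho)=\{u\mid (p,\rho)\in a\times R_{u,a}\text{ for some }a\}. \]
Choose a coordinate $\xi<\omega_1$ on which no $R_{u,a}$ depends. The path $\rho_\xi$ is forced to meet $A$, and countably many rectangles witness this. So $\rho_\xi$ meets $A_0(p,\rho)$ for comeager many $p$ and, given $p$, almost all $\rho$. By Fubini's theorem, $\mu[A_0(p,\rho)]=1$ for those $p$ and almost all $\rho$. These pairs $(p,\rho)$ form a stage. Each of them lies in a finite intersection of chosen rectangles which forces $A$ to be half-uniform, and there are only countably many such intersections.
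\end{proof}

This gives the first line of Theorem~\ref{main} and the first item of Theorem~\ref{weak}.

\section{Building Bars in Stages}\label{s:stages}

From now on no points are discarded. Instead, topologies become finer from stage to stage.

\begin{Def}
A {\bf schedule} on a set $I$ is a system of discrete spaces $Y_C$ with surjective maps, together with a countable set $b(x)\subseteq I$ for each $x\in Y_C$. When $x'\in Y_{C'}$ maps to $x\in Y_C$ we say that $x'$ extends $x$, write $x=x'\res C$, and require $b(x)\subseteq b(x')$.
\end{Def}

Suppose that a non-empty set $X$ carries a topology $\tau_b$ for each countable $b\subseteq I$, that $\tau_b$ increases with $b$, and that in each $\tau_b$ open sets are countable unions of clopen sets. A schedule then determines the system of topological sums
\[ S_C=\coprod_{x\in Y_C}(X,\tau_{b(x)}). \]
Its points are written $(x,p)$. If $\phi$ is positive of stage $C$, $x\in Y_C$ and $b\supseteq b(x)$, let $\val^x_b(\phi)$ be the value in $(X,\tau_b)$ of the restriction of $\phi$ to the summand at $x$. This increases with $b$. By Lemma~\ref{truth}, $\Vdash\phi$ iff there is a $C'\ge C$ with $\val^{x'\res C}_{b(x')}(\phi)=X$ for all $x'\in Y_{C'}$.

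Call a countable $g\subseteq I$ {\bf ample} if every $x$ has, at every later stage, an extension $x'$ with $b(x')\subseteq b(x)\cup g$. The next lemma is a form of the Fourman--Hyland argument that topological models satisfy \FANF.

\begin{Lem}\label{ample}
Let $B$ be positive of stage $C$ and forced to be a bar. If $x\in Y_C$ and $g$ is ample, then $\val^x_{b(x)\cup g}(B\text{ is uniform})=X$.
\end{Lem}
\begin{proof}
Let $\alpha$ be a path in $V$. At some later stage ``$\alpha$ meets $B$'' has full value. Extending $x$ to that stage within $b(x)\cup g$ shows that $\val^x_{b(x)\cup g}(\alpha\text{ meets }B)=X$. So for each $p\in X$ the set $\{u\mid p\in\val^x_{b(x)\cup g}(u\in B)\}$ is a bar in $V$, and hence uniform.
\end{proof}

Most of our schedules are generated from the following data. There is a set $R$ of {\bf responses}, each with a level $\ell(r)\in\NN$, and all levels occur. For each countable $b\subseteq I$ there is a non-empty set $K_b$ of {\bf tasks}, increasing with $b$. A task is a function from $R$ to countable subsets of $I$. The idea is that every task is eventually carried out, with a response over which we have little control.

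We define indices, stages, $Y_C$ and $b$ by a simultaneous recursion of length $\omega_1$. An index is a pair $(C,t)$, where $C$ is a stage made of earlier indices, and $t$ assigns to each $x\in Y_C$ a task $t_x\in K_{b(x)}$. A stage is a countable set $C$ of indices such that $(C_0,t)\in C$ implies $C_0\subseteq C$. For $x\in R^C$ let $\cost(x)=\sum_{\xi\in C}2^{-\ell(x_\xi)}$, and put
\[ Y_C=\{x\in R^C\mid\cost(x)<1/2\},\qquad
b(x)=\bigcup_{\xi=(C_0,t)\in C}t_{x\res C_0}(x_\xi). \]
Stages are ordered by inclusion and are closed under countable unions. The maps are restrictions. If a stage is well-ordered compatibly with the order in which its indices were created, then its initial segments are stages.

\begin{Lem}\label{tasks}
\begin{enumerate}
\item Suppose that to each $x\in Y_C$ countably many tasks from $K_{b(x)}$ are assigned. Then there is a stage $C'\supseteq C$ such that, for each $x'\in Y_{C'}$ and each task $t$ assigned to $x'\res C$, we have $t(r)\subseteq b(x')$ for some $r$.
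\item Let $\mathcal P$ be a family of countable subsets of $I$, closed under unions of countable chains. Suppose that for $b\in\mathcal P$ and $t\in K_b$ there are responses $r$ of arbitrarily high level with $b\cup t(r)\in\mathcal P$. If $x\in Y_C$, $b(x)\in\mathcal P$ and $C'\supseteq C$, then $x$ has an extension $x'\in Y_{C'}$ with $b(x')\in\mathcal P$.
\end{enumerate}
\end{Lem}
\begin{proof}
For 1, list the tasks assigned to $x$ as $t^i_x$ ($i\in\NN$), and add the indices $(C,t^i)$ to $C$. For 2, give the members of $C'\setminus C$ positive allowances with sum less than $1/2-\cost(x)$. Go through them in a well-order as above, choosing for each a response which costs less than its allowance and keeps $b$ in $\mathcal P$.
\end{proof}

Part 2 shows in particular that the maps are surjective, so that this is a schedule. It also shows that a countable $g$ is ample as soon as every task $t$ has responses $r$ of arbitrarily high level with $t(r)\subseteq g$.

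Three of the separations use only the following properties of a schedule.

\begin{Def}
A {\bf bar schedule} is a schedule on $2^*$ such that:
\begin{itemize}
\item[(B1)] $[b(x)]\ne2^\NN$ for all $x$;
\item[(B2)] if countably many paths are assigned to each $x\in Y_C$, then there is a $C'\ge C$ such that, for all $x'\in Y_{C'}$, every path assigned to $x'\res C$ meets $b(x')$;
\item[(B3)] for each $N$, the set $2^{\ge N}$ of strings of length at least $N$ is ample.
\end{itemize}
It is {\bf thin} if $\mu[b(x)]<1/2$ for all $x$. It is {\bf small} if its stages are the countable ordinals and each $Y_C$ is countable.
\end{Def}

A thin bar schedule is generated by $R=\NN$, $\ell(n)=n$, and the tasks $t_\alpha(n)=\{\overline\alpha n\}$ for $\alpha\in2^\NN$. This is immediate from Lemma~\ref{tasks}. For a small one we assume:
\begin{quote}
$(*)$\quad Some subset of $2^\NN$ of size $\aleph_1$ is not null, and $2^\NN$ is not the union of $\aleph_1$ null sets.
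\end{quote}
This holds after adding $\aleph_2$ random reals to a model of CH \cite{BJ}.

\begin{Pro}\label{small}
Assume $(*)$. Then there is a small bar schedule. Moreover, if $X$ is countable, the model built from $X$ and a small bar schedule satisfies Weak \FANF.
\end{Pro}
\begin{proof}
Closing a non-null set under finite changes gives a set $\{s_\xi\mid\xi<\omega_1\}$ of outer measure $1$. For any $\alpha$, the paths which differ from $\alpha$ on every $J_n$ form a closed set of measure at least $1/2$, so some $s_\xi$ is among them.

The standard construction of an Aronszajn tree \cite[II.5.9]{Kun} provides injections $e_\delta:\delta\to\NN$ with coinfinite range, for $\delta<\omega_1$, any two of which agree at all but finitely many points of their common domain. Let $Y_\delta$ be the set of injections $\delta\to\NN$ which differ finitely from $e_\delta$. Put $u$ into $b(x)$ if, for some $\xi<\delta$ and $n=x(\xi)$, we have $|u|=\max J_n+1$ and $u\res J_n\ne s_\xi\res J_n$.

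A path which copies $s_\xi$ on $J_{x(\xi)}$, for each $\xi$, misses $b(x)$. This gives (B1). If $s_\xi$ differs from $\alpha$ on every $J_n$, then $\alpha$ meets $b(x')$ whenever $\xi\in\mathrm{dom}(x')$. As $Y_\delta$ is countable, this gives (B2). For (B3) and surjectivity, extend $x$ by the values of $e_{\delta'}$. Only finitely many new values are below $N$ or repeat an old one, and these can be replaced by large unused numbers.

Now let $X$ be countable, so that each $S_\delta$ is, and suppose $\Vdash$ ``$B$ is a bar.'' For $s\in S_\delta$ let $B_s$ be the set of $u$ such that $s$ lies in a condition of stage $\delta$ forcing $u\in B$. The Borel sets $P_\delta=\bigcap_{s\in S_\delta}[B_s]$ increase with $\delta$. Every path in $V$ is forced to meet $B$, and so lies in one of them. The measure of $P_\delta$ is constant from some $\delta$ on, and the complement of that $P_\delta$ is a union of $\aleph_1$ null sets. This complement is null, since otherwise its closure under finite changes would be conull, contrary to $(*)$. So $\mu[B_s]=1$ for all $s\in S_\delta$. Hence each of the countably many points of $S_\delta$ lies in a condition forcing $B$ to be half-uniform.
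\end{proof}

In Sections \ref{s:c}, \ref{s:mon} and \ref{s:full}, $X$ is countable and the bar schedule is arbitrary. Taking it to be thin gives a line of Theorem~\ref{main}, and taking it to be small gives an item of Theorem~\ref{weak}.

\section{\FAND does not imply \FANc}\label{s:c}

Fix a bar schedule. Let $X$ be the set of finite subsets of $2^*$. Let $\tau_b$ be generated by the product topology and, for $u\in b$, the level sets of the map $p\mapsto\{w\in p\mid w\supseteq u\}$. Let $D$ be the decidable set whose interpretation at $(x,p)$ is $p$, and let $B$ be the set of strings with no extension in $D$.

\begin{Lem}
$\Vdash$ ``$B$ is a $c$-bar which is not uniform.'' If the schedule is thin, then $\Vdash$ ``$B$ is not half-uniform.''
\end{Lem}
\begin{proof}
Given a path $\alpha$ of stage $C$, assign to $x$ the paths $\alpha(x,p)$ for $p\in X$, and apply (B2). At a point $(x',p)$ of the resulting stage, $\alpha(x',p)$ has an initial segment $u\in b(x')$. Let $v\supseteq u$ be an initial segment of it longer than all members of $p$. On a neighborhood of $(x',p)$, the path $\alpha$ goes through $v$ and $D$ has the same extensions of $u$ as $p$ does, so that $v\in B$. Thus $B$ is a bar.

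Suppose $F$ is finite and $(x,p)$ is in the value of $\bigwedge_{v\in F}v\in B$. A basic neighborhood witnessing this restricts finitely many coordinates, and the extensions of finitely many members of $b(x)$. If there were a $\beta\in[F]\setminus[b(x)]$, then $p\cup\{\overline\beta m\}$ would be in that neighborhood for large $m$, although it contains an extension of a member of $F$. So $[F]\subseteq[b(x)]$. Both negative claims follow.
\end{proof}

\begin{Lem}
$\Vdash\FAND$.
\end{Lem}
\begin{proof}
For a decidable bar $A$, the formula ``$A$ is uniform'' is a disjunction of conditions. Its value therefore does not depend on the topology, and by Lemma~\ref{ample} it is everything.
\end{proof}

\section{\FANc does not imply \UCT}

We will build an unbounded continuous function as a sum of step functions. The difficulty is that any decidable way of detecting the growth of the sum threatens to give a non-uniform $c$-bar. We refine the topology so as to make all $c$-bars uniform, and then show that the sum can still grow, provided it does so in small enough steps.

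List as $(A_j,\delta_j)$, $j\in\NN$, all pairs of a clopen set $A\subseteq2^\NN$ with $\mu(A)\ge1/2$ and a positive rational $\delta$, each pair infinitely often. For $p\subseteq\NN$ and $u\in2^*$ let
\[ \|p\|=\sum_{j\in p}\delta_j,\qquad \sigma_u(p)=\sum_{j\in p,\ A_j\cap[u]\ne\emptyset}\delta_j . \]
Let $X=\{p\mid\|p\|<\infty\}$ and $X_M=\{p\mid\|p\|\le M\}$, and let $\nu$ be the topology of the metric $\|p\triangle q\|$. Each $\sigma_u$ is $\nu$-continuous, and lower semicontinuous in the product topology.

Let $I$ be the power set of $X$. Let $\tau_b$ be generated by the product topology, the members of $b$, and their complements. It has a countable clopen base. Write $\tau_b\vee\nu$ for the topology generated by $\tau_b$ and $\nu$, which is first countable. The responses are the pairs $(n,\theta)\in\NN\times\RR$, with level $n$. There are two kinds of tasks in $K_b$.
\begin{itemize}
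\item For each $\tau_b$-continuous $\alpha:X\to2^\NN$ there is a {\bf path task}. Its value at $(n,\theta)$ consists of the sets
\[ \{p\mid\sigma_{\overline{\alpha(p)}n}(p)\le\theta+r\},\qquad r\in\mathbb Q. \]
\item For each countable family of sets which are $\tau_b$-closed and $(\tau_b\vee\nu)$-open, there is a {\bf constant task} with that family as its only value.
\end{itemize}
Both kinds add only $\tau_b$-closed sets, and $K_b$ increases with $b$. We use the schedule generated by these tasks.

For $L\subseteq2^\NN$, an {\bf $(L,\varepsilon)$-chain} is a finite sequence in $X$ in which each term after the first comes from its predecessor by adding one $j$ with $\delta_j\le\varepsilon$ and $A_j\cap L=\emptyset$. The last case in the next proof adapts Erd\H os's argument \cite{Erd} that non-empty clopen sets of rational points in Hilbert space are unbounded.

\begin{Lem}\label{chains}
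Let $x\in Y_C$ and $\tau=\tau_{b(x)}$.
\begin{enumerate}
\item Each $X_M$ is Polish under $\tau$.
\item Let $L$ be clopen with $\mu(L)+\cost(x)\le1/2$. Let $p\in U\in\tau$, $\varepsilon>0$ and $M\in\NN$. Then some $(L,\varepsilon)$-chain within $U$ starts at $p$ and ends outside $X_M$.
\end{enumerate}
\end{Lem}
\begin{proof}
We use induction along a well-order of $C$ whose initial segments are stages.

In the product topology $X_M$ is compact. A Polish topology stays Polish when a closed set is declared open, and countably many Polish refinements of a Polish topology generate a Polish topology \cite[13.2, 13.3]{Kec}. This proves 1.

We turn to 2. If $C=\emptyset$, add sufficiently many large indices $j\notin p$ of the pair $(2^\NN\setminus L,\delta)$, for a fixed $\delta\le\varepsilon$. At a limit, $U$ contains a neighborhood of $p$ from an earlier step. At a successor, let $\tau^-$ be the preceding topology.

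Suppose the last task is the path task for $\alpha$, with a response of level $n$. Let $u=\overline{\alpha(p)}n$. There is a $\tau^-$-open $U_0\ni p$ on which $\alpha$ goes through $u$, such that every $q\in U_0$ with $\sigma_u(q)=\sigma_u(p)$ is in $U$. Apply the induction hypothesis to $U_0$ and $L\cup[u]$. This is allowed, as the last response contributed $2^{-n}=\mu[u]$ to the cost. Along the resulting chain $\sigma_u$ is constant, so the chain stays in $U$.

Suppose the last task is constant. We may assume that $\varepsilon\le1$ and $U=U_0\cap E$, where $U_0\in\tau^-$ and $E$ is $(\tau^-\vee\nu)$-clopen. Call $q$ reachable if it ends an $(L,\varepsilon)$-chain within $U$ starting at $p$. Assume toward a contradiction that all reachable points are in $X_M$. Fix a complete metric for $\tau^-$ on $X_{M+1}$, and let $q_0=p$.

Given a reachable $q_i\in U_i$, choose a $\tau^-$-open $U_{i+1}\subseteq U_i$ containing $q_i$, whose trace on $X_{M+1}$ has diameter at most $2^{-i}$. By induction some $(L,\varepsilon2^{-i})$-chain within $U_{i+1}$ leads from $q_i$ out of $X_M$. By our assumption it leaves $E$. Let $q'_{i+1}$ be its first term outside $E$, and $q_{i+1}$ the term before. Then $q_{i+1}$ is reachable, and both points lie in $U_{i+1}\cap X_{M+1}$.

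The sequences $q_i$ and $q'_i$ have a common $\tau^-$-limit $q$. Since the $q_i$ increase and $\tau^-$ refines the product topology, $q=\bigcup_iq_i$. As $\|q\|$ is finite, $\|q\triangle q_i\|\to0$. Also $\|q_i\triangle q_i'\|\to0$. So both sequences converge to $q$ in $\tau^-\vee\nu$. But one is inside the clopen set $E$ and the other is outside.
\end{proof}

\begin{Lem}
$\Vdash$ ``Some pointwise continuous $f:2^\NN\to\RR$ is not bounded.'' Hence $\Vdash\neg\UCT$.
\end{Lem}
\begin{proof}
Let $P$ be the decidable subset of $\NN$ whose interpretation at $(x,p)$ is $p$. In the model, let $f_m$ be the step function $\sum_{j\in P,\,j<m}\delta_j1_{A_j}$. Let $T_k$ be the set of $u$ such that
\[ \forall m\quad \sum\{\delta_j\mid j\in P,\ |u|\le j<m,\ A_j\cap[u]\ne\emptyset\}\le2^{-k}, \]
the sum being taken over the indicated $j$.

We claim that $T_k$ is a bar. Given a path $\alpha$ of stage $C$, assign to $x$ the path task for $\alpha(x,\cdot)$, and apply Lemma~\ref{tasks}. Consider a point $(x',p)$ of the resulting stage. Let $n$ be the level of the response to this task, and $u=\overline{\alpha(x',p)}n$. The sets added by the task make $\sigma_u$ upper semicontinuous at $p$. Choose $m\ge n$ with $\sigma_u(p\setminus m)<2^{-k}$, where $m=\{0,\dots,m-1\}$. Since $q\cap m$ is locally constant, $\sigma_u(q\setminus m)<2^{-k}$ for all $q$ near $p$. So $(x',p)$ is in the value of $\overline\alpha m\in T_k$, proving the claim.

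If $u\in T_k$, then $0\le f_m-f_{|u|}\le2^{-k}$ on $[u]$ for all $m\ge|u|$. So in the model $f=\lim_mf_m$ exists and is pointwise continuous. Suppose $a\Vdash f\le M$. Averaging $f_m$ gives $a\Vdash\forall m\ \sum_{j\in P,\,j<m}\delta_j\le2M$. By Lemma~\ref{truth}, at some stage the trace of $a$ on each summand is an open subset of $X$ contained in $X_{2M}$. By Lemma~\ref{chains}, with $L=\emptyset$, it is empty.
\end{proof}

\begin{Lem}
$\Vdash\FANc$.
\end{Lem}
\begin{proof}
Let $D$ be a decidable set of stage $C$, and suppose that the set $B$ of strings with no extension in $D$ is forced to be a bar. Fix $x\in Y_C$. Write $b$ for $b(x)$ and $D(p)$ for $D(x,p)$.

We claim that there are no $p_i\to p$ in $\tau_b\vee\nu$ and $w_i\in D(p_i)$ with $|w_i|\to\infty$. Otherwise, passing to a subsequence, we may assume that the $w_i$ converge to a path $\beta$. Let $C'\supseteq C$ be a stage at which ``$\beta$ meets $B$'' has full value. We apply Lemma~\ref{tasks}.2 to the family $\mathcal P$ of those $b'$ such that $p_i\to p$ in $\tau_{b'}$. A constant task preserves this convergence, as its sets are $(\tau_{b'}\vee\nu)$-clopen. Given the path task for $\alpha$ and any $n$, let $u=\overline{\alpha(p)}n$. Then $\alpha(p_i)\in[u]$ for large $i$, and $\sigma_u(p_i)\to\sigma_u(p)$. So any response $(n,\theta)$ with $\sigma_u(p)-\theta$ irrational preserves the convergence too. We obtain $x'\in Y_{C'}$ extending $x$ with $p_i\to p$ in $\tau_{b(x')}$. By the choice of $C'$, there are an $m$ and a $\tau_{b(x')}$-neighborhood of $p$ on which $D$ contains no extension of $\overline\beta m$. For large $i$ this contradicts $w_i\in D(p_i)$.

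Let $E_N$ be the $\tau_b$-closed set of those $p$ for which all members of $D(p)$ are shorter than $N$. The claim, applied to constant sequences, shows that the $E_N$ cover $X$. Also $E_N$ is $(\tau_b\vee\nu)$-open. For suppose $p_i\to p\in E_N$, with $w_i\in D(p_i)$ of length at least $N$. By continuity of $D$ no string occurs infinitely often among the $w_i$, so $|w_i|\to\infty$, against the claim.

Thus $\{E_N\mid N\in\NN\}$ gives a constant task. Assign it to $x$ and apply Lemma~\ref{tasks}.1. At the resulting stage the $E_N$ are open, and on $E_N$ all strings of length $N$ are in $B$. So $B$ is forced to be uniform.
\end{proof}

\section{\UCT does not imply \FANM}\label{s:mon}

As in \cite{LD}, we use the fact that a short string can be excluded from a $\Pi^0_1$ set at a late time. Let $X$ be the set of finite sequences of pairs $(z,n)\in2^*\times\NN$. Suppose that at each $p\in X$ certain strings are declared {\bf live}. Call $U\subseteq X$ open if, for each $p\in U$ and each $z$ live at $p$, we have $p^\frown(z,n)\in U$ for all but finitely many $n$. This is a variant of the space of Arhangel'ski\u\i\ and Franklin \cite{AF}; related spaces are used in \cite{HL}.

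If $U$ is open and $p\in U$, consider the set of those $q\supseteq p$ such that every $q'$ with $p\subseteq q'\subseteq q$ is in $U$. It is open. It is also closed, because the only immediate successor of a point outside it which can lie inside it is $p$. Hence open sets are countable unions of clopen sets, and the set of all extensions of $p$ is clopen.

Fix a bar schedule. Let $\tau_b$ be the topology in which $z$ is live, at every $p$, iff no initial segment of $z$ is in $b$. A string which is live for $b$ is live for $b\cup2^{\ge N}$ when $N$ is large, so
\begin{equation}\label{meet}
\tau_b=\bigcap_N\tau_{b\cup2^{\ge N}}.
\end{equation}
The set of $p$ in which a given pair $(z,n)$ occurs is clopen. So there is a monotone $\Pi^0_1$ set $B$ given by: $u\in B$ iff, for all $z\supseteq u$ and all $n$, the pair $(z,n)$ does not occur in $p$.

\begin{Lem}
$\Vdash$ ``$B$ is a bar which is not uniform.'' If the schedule is thin, then $\Vdash$ ``$B$ is not half-uniform.''
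\end{Lem}
\begin{proof}
Let $Z_u$ be the set of $p$ in which no $(z,n)$ with $z\supseteq u$ occurs. The value of $u\in B$ is the interior of $Z_u$. If $u$ has an initial segment in $b$, then $Z_u$ is $\tau_b$-open. If not, its interior is empty, as $p^\frown(u,n)\to p$ for every $p$. So $\bigwedge_{u\in F}u\in B$ has empty value on the summand at $x$ unless $[F]\subseteq[b(x)]$. This gives the negative claims.

Given a path $\alpha$, apply (B2) to the paths $\alpha(x,p)$. At each point $(x',p)$ of the resulting stage, any long enough initial segment $u$ of $\alpha(x',p)$ extends a member of $b(x')$ and has $p\in Z_u$. So $B$ is a bar.
\end{proof}

\begin{Lem}
$\Vdash\UCT$.
\end{Lem}
\begin{proof}
Let $(r_q)_{q\in Q}$ be of stage $C$, and suppose that all of the sets $B_k$ from \eqref{osc} are forced to be bars. Fix $x\in Y_C$, let $b=b(x)$, and let $r(p)\in\RR^Q$ be the family at $(x,p)$.

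Fix $N$. By (B3) and Lemma~\ref{ample}, for each $p$ and $k$ there are an $m$ and a $\tau_{b\cup2^{\ge N}}$-neighborhood of $p$ throughout which $r$ varies by at most $2^{-k}$ on each $Q\cap[u]$ with $|u|=m$. In particular $r(p)$ is bounded and uniformly continuous on $Q$. Pick one $q$ from each of these finitely many sets, and shrink the neighborhood so that these $r_q$ stay within $2^{-k}$ of their values at $p$. On it, $r$ stays within $3\cdot2^{-k}$ of $r(p)$ in the supremum norm. So $r:X\to\ell^\infty(Q)$ is $\tau_{b\cup2^{\ge N}}$-continuous. As $N$ was arbitrary, \eqref{meet} shows that it is $\tau_b$-continuous.

Now, given $p$ and $k$, choose $m$ so that $r(p)$ varies by at most $2^{-k-1}$ on each $Q\cap[u]$ with $|u|=m$. On the $\tau_b$-neighborhood where $r$ is within $2^{-k-2}$ of $r(p)$, all strings of length $m$ are in $B_k$. So ``$B_k$ is uniform'' has full value at stage $C$.
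\end{proof}

\section{\FANM does not imply \FANP{1}}

We keep the set $X$ of the last section, but now let each point have its own live strings. Let $I=X\times2^*$, and let $\tau_b$ be the topology in which $z$ is live at $p$ iff $(p,z)\notin b$. The schedule is generated by $R=\NN$, $\ell(n)=n$, and the tasks $t_{p,\alpha}(n)=\{(p,\overline\alpha n)\}$.

\begin{Lem}
$\Vdash\neg$Weak \FANP{1}.
\end{Lem}
\begin{proof}
Fix $p\in X$. Let $Z_u$ be the set of $q$ which extend no $p^\frown(u,n)$. It is an intersection of clopen sets, one for each $n$, so there is a $\Pi^0_1$ set $B^p$ for which the value of $u\in B^p$ is the interior of $Z_u$. The set $Z_u\setminus\{p\}$ is always open, and $p$ is in the $\tau_b$-interior of $Z_u$ iff $(p,u)\in b$.

Let $\alpha$ be a path. A point $q\ne p$ is in $Z_u$ for all but at most one $u$, so $(x,q)$ is in the value of ``$\alpha$ meets $B^p$.'' Assigning the task $t_{p,\alpha(x,p)}$ to $x$ takes care of $p$ at a later stage. So $B^p$ is forced to be a bar. On the other hand, the strings $u$ with $(p,u)\in b(x)$ cover measure at most $\cost(x)<1/2$. So no point $(x,p)$, at any stage, is in the value of ``$B^p$ is half-uniform.''

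By Lemma~\ref{truth} and surjectivity, a condition forcing Weak \FANP{1} contains no point $(x,p)$. As $p$ was arbitrary, it is empty.
\end{proof}

\begin{Lem}
$\Vdash\FANM$.
\end{Lem}
\begin{proof}
Let $B=\{u\mid\forall v\,\forall m\ (u*v,m)\in S\}$ be of stage $C$ and forced to be a bar. Fix $x\in Y_C$ and let $b=b(x)$. Let $W_N$ be the set of $q$ at which $(w,m)\notin S$ for some $m$ and some $w$ with $|w|\ge N$. These sets decrease with $N$. In any of our topologies refining $\tau_b$, a point is outside the value of ``$B$ is uniform'' iff it is in the closure of every $W_N$. Suppose $p$ is such a point for $\tau_b$.

The $\tau_b$-closure of $W_N$ is obtained by transfinitely iterating the following step: add $q$ if, for some $z$ live at $q$, infinitely many $q^\frown(z,n)$ are already present. For each $q$ added, let $z_{q,N}$ be such a $z$. For the other $q$ let $z_{q,N}$ be arbitrary. As $X$ is countable, there is an infinite $M\subseteq\NN$ such that, for each $q$, the parity of $|z_{q,N}|$ is eventually constant for $N\in M$. Let
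\[ g=I\setminus\{(q,z_{q,N})\mid q\in X,\ N\in M\}. \]
For each $q$ there are infinitely many $n$ such that $g$ contains $(q,z)$ for all $z$ of length $n$. So $g$ is ample. For $N\in M$, all of the witnesses used in closing $W_N$ remain live for $b\cup g$. Hence $p$ is in the $\tau_{b\cup g}$-closure of $W_N$ for $N\in M$, and so for all $N$. This contradicts Lemma~\ref{ample}.
\end{proof}

\begin{Rmk}\upshape
This is the only one of the models for Theorems \ref{main} and \ref{weak} without a single counterexample, and here there cannot be one. If $B=\{u\mid\forall m\ (u,m)\in S\}$ is a bar, then so is the monotone $\Pi^0_1$ set $\{u\mid\forall k\,\exists v\subseteq u\,\forall m\le k\ (v,m)\in S\}$. Each member of the latter satisfies $\neg\neg\exists v\subseteq u\ (v\in B)$. So \FANM implies that $B$ is not not uniform.
\end{Rmk}

\section{\FANP{n} does not imply \FANP{n+1}}

Fix $n\ge1$, and let $k=2\lfloor n/2\rfloor$. We will reduce the separation to the strictness of the Borel hierarchy. For this we use the iterated Fr\'echet ideal. The only {\bf sparse} subset of the one-point set $\NN^0$ is $\emptyset$, and $A\subseteq\NN\times\NN^j$ is sparse if all but finitely many of its sections $A_m$ are. The sparse sets form a proper ideal. A set is {\bf large} if its complement is sparse. The following is a weak form of a known fact (see \cite{DSR}).

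\begin{Lem}\label{borel}
Let $k\ge2$. A $\mathbf\Sigma^0_{k-1}$ family $E$ of subsets of $\NN^k$ which contains all large sets contains a sparse set.
\end{Lem}
\begin{proof}
Every $\mathbf\Delta^0_{j+2}$ subset of $2^\NN$ is the pointwise limit of a sequence of $\mathbf\Delta^0_{j+1}$ sets \cite[22.17]{Kec}. By induction on $j$, working section by section, each $\mathbf\Delta^0_{j+1}$ set $P$ therefore has a continuous map $\Phi$ into the power set of $\NN^j$ such that $\Phi(y)$ is large for $y\in P$ and sparse for $y\notin P$. Take $j=k$. If $E$ contained no sparse set, then every $\mathbf\Delta^0_{k+1}$ set would have the form $\Phi^{-1}(E)$, and so be $\mathbf\Sigma^0_{k-1}$, which is false.
\end{proof}

Let $I=2^*\times\NN^k$. Let $X$ be the set of finite subsets of $I\times\NN$, and write $p_i=\{m\mid(i,m)\in p\}$. Let $\tau_b$ be generated by the product topology and, for $i\in b$, the level sets of
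\[ p\mapsto p_i\quad(n\text{ even}),\qquad\qquad p\mapsto|p_i|\bmod2\quad(n\text{ odd}). \]
Correspondingly, let $\theta_i$ be the positive formula
\begin{align*}
&\exists m\ \forall m'\ge m\ \ m'\notin p_i&&(n\text{ even}),\\
&\exists e<2\ \forall m\ \exists m'\ge m\ \ |p_i\cap m'|\equiv e\pmod 2&&(n\text{ odd}).
\end{align*}
Its value in $\tau_b$ is the union of the interiors of the sets $\{p\mid p_i\subseteq m\}$, respectively $\{p\mid |p_i|\equiv e\}$. This is $X$ if $i\in b$. It is empty otherwise, since then a large number can be added to $p_i$ within any neighborhood.

The responses are the pairs $(N,G)$ with $N\in\NN$ and $G\subseteq\NN^k$ large, the level being $N$. There are two kinds of tasks, neither depending on $b$.
\begin{itemize}
\item For each $\alpha\in2^\NN$ there is the {\bf path task} $t_\alpha(N,G)=\{\overline\alpha N\}\times G$.
\item For each choice of sparse sets $A_{N,G}\subseteq G$ there is the {\bf sparse task} $t(N,G)=2^{\ge N}\times A_{N,G}$.
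\end{itemize}
In the schedule they generate, $2^{\ge N}\times G$ is ample for every $N$ and every large $G$.

\begin{Lem}
$\Vdash$ ``Some $\Pi^0_{n+1}$-bar is not half-uniform.''
\end{Lem}
\begin{proof}
Write $\forall^\infty m$ for $\exists l\,\forall m\ge l$, and $\exists^\infty m$ for $\forall l\,\exists m\ge l$. Let
\[ u\in B\iff\forall^\infty m_1\,\exists^\infty m_2\cdots\forall^\infty m_{k-1}\,\exists^\infty m_k\ \theta_{(u,m_1,\dots,m_k)} . \]
In $\tau_b$ the value of this formula is $X$ if $b^u=\{\vec m\mid(u,\vec m)\in b\}$ is large, and empty if $b^u$ is sparse. Given a path $\alpha$, assigning the tasks $t_{\alpha(x,p)}$, $p\in X$, to $x$ shows that $\alpha$ is forced to meet $B$. For any $x$ and $u$, only finitely many responses in $x$ have level at most $|u|$. So $b(x)^u$ is sparse unless $u$ is the string $\overline\alpha N$ supplied by a path task. Those strings cover measure less than $1/2$. Hence $B$ is forced to be a bar which is not half-uniform.

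After like quantifiers are contracted, the definition of $B$ begins with $\exists$ and has $k+2$ quantifiers for even $n$, and $k+3$ for odd $n$. In both cases that is $n+2$. So $u\in B$ iff $\exists m\,\psi(u,m)$, with $\psi$ in $\Pi^0_{n+1}$ form. Fix a pairing bijection with $\langle j,m\rangle\ge j$. Put a string $v$ of length $\langle j,m\rangle$ into $B'$ iff $\psi(\overline vj,m)$. Then $B'$ is $\Pi^0_{n+1}$, every path meeting $B$ meets $B'$, and every member of $B'$ extends a member of $B$. So $B'$ is as required.
\end{proof}

\begin{Lem}
$\Vdash\FANP{n}$.
\end{Lem}
\begin{proof}
Let $B$ be a $\Pi^0_n$ set of stage $C$ which is forced to be a bar. Fix $x\in Y_C$ and let $b=b(x)$. For $\phi$ positive of stage $C$ and $p\in X$, let
\[ E(\phi,p)=\{h\subseteq I\mid p\in\val^x_{b\cup h}(\phi)\}, \]
a subset of the Cantor space $2^I$. Say that $\phi$ has degree $-1$ if each $E(\phi,p)$ is empty or everything, and degree $j\ge1$ if each is $\mathbf\Sigma^0_j$.

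Conditions have degree $-1$. Countable disjunctions and finite conjunctions preserve degrees. A countable conjunction of formulas $\phi_m$ of degree $j$ has degree $j+2$. Indeed, $h\in E(\bigwedge_m\phi_m,p)$ iff there are a finite $F\subseteq b\cup h$ and a basic $\tau_F$-neighborhood $U$ of $p$ such that $h\in E(\phi_m,q)$ for all $m$ and all $q\in U$; and all of these quantifiers range over countable sets.

When $n$ is odd, a countable conjunction of conditions still has degree $-1$. To see this, let $Z$ be $\tau_b$-closed. A basic $\tau_{b\cup h}$-open set has the form $U\cap W$, where $U\in\tau_b$ and $W$ prescribes the parities of $|p_i|$ for finitely many $i\notin b$. Such a $W$ is $\tau_b$-dense, so $U\cap W\subseteq Z$ implies $U\subseteq Z$. Thus the interior of $Z$ does not depend on $h$.

For even $n$, the formula $u\in B$ has $k/2$ universal quantifiers. For odd $n$ it has $k/2$ of them besides the innermost one. In either case it has degree $k-1$, and hence so does ``$B$ is uniform.''

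Fix $p$, and let $E=E(B\text{ is uniform},p)$. Given a response $(N,G)$, consider the family of those $A\subseteq\NN^k$ for which $2^{\ge N}\times(A\cap G)\in E$. By Lemma~\ref{ample} it contains all large sets. So it contains a sparse set $A$: by Lemma~\ref{borel} if $k\ge2$, and because $E$ is everything if $k=0$. Put $A_{N,G}=A\cap G$. This defines a sparse task all of whose values lie in $E$.

Assign these tasks, one for each $p$, to $x$. At the stage given by Lemma~\ref{tasks}.1, ``$B$ is uniform'' has full value.
\end{proof}

\section{The Principles \FANP{n} do not imply \FANF}\label{s:full}

Fix a bar schedule and let $X$ be a single point, so that $S_C=Y_C$. The thin case should be compared with Bauer's realizability model \cite{Bau} with an injection $\NN^\NN\to\NN$, since such an injection also yields a bar of small measure. Let $B$ be the name with
\[ \ext{u\in B}=\bigvee_C\{x\in Y_C\mid u\in b(x)\}. \]

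\begin{Lem}
$\Vdash$ ``$B$ is a bar which is not uniform.'' If the schedule is thin, then $\Vdash$ ``$B$ is not half-uniform.''
\end{Lem}
\begin{proof}
By (B2), $B$ is a bar. If $F$ is finite and $a\Vdash F\subseteq B$, then at some stage $F\subseteq b(x)$ for all $x\in a$, because the stages are countably directed and $b$ increases. Now use (B1), or thinness.
\end{proof}

\begin{Lem}\label{arith}
Every positive formula is forced to be decidable, and $\Vdash\FANP{n}$ for all $n$.
\end{Lem}
\begin{proof}
The spaces are discrete. So the value of a positive formula is the set of points where it is classically true, which is a condition and does not change at later stages. By Lemma~\ref{truth} that condition is its truth value in $H$. The fan theorems follow from Lemma~\ref{ample}, as $X$ has only one topology.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{weak}.

\section{Adding Markov's Principle}

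Markov's Principle says that $\neg\neg\exists m\,\gamma(m)=0$ implies $\exists m\,\gamma(m)=0$, for all $\gamma\in\NN^\NN$. For it we obtain non-implications, though not in general the negations of the stronger principles.

\begin{Thm}\label{MP}
No implication in \eqref{chain} reverses over \IZFp together with Markov's Principle.
\end{Thm}
\begin{proof}
The model of the last section satisfies Markov's Principle by Lemma~\ref{arith}. Each of the other implications was separated by a system $(S_C)$ with surjective maps. Form a new system with stages $(C,\delta)$, $\delta<\omega_1$. Its space at $(C,\delta)$ is the sum of a main copy of $S_C$ and, for each $\xi<\delta$, a discrete copy of $S_C$. The maps act as the old ones on each copy, sending a discrete copy to the copy with the same index if there is one, and to the main copy otherwise. Old formulas and paths are regarded as having stage $(C,0)$.

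Suppose $a\Vdash\neg\neg\exists m\,\gamma(m)=0$, and let $s\in a$ be a point at which $\gamma$ has no zero. At a later stage some isolated point lies over $s$. Its singleton forces a contradiction, which by surjectivity is impossible. So there is no such $s$, and Markov's Principle holds.

By Lemma~\ref{truth}, a positive formula of stage $(C,\delta)$ is forced in the new model iff its restriction to the main copy is forced in the old model and it is classically true at each point of the discrete copies. Also, a positive formula forced in the old model is classically true at every point. So a positive bar of the old model is, at every point, a bar in $V$. It follows that a positive set is forced to be a bar in the new model iff its restriction is forced to be one in the old model and it is a bar in $V$ at each point of the discrete copies. The same holds with ``uniform'' in place of ``a bar.'' Since bars in $V$ are uniform, each principle in \eqref{chain} other than \FANF has truth value $\top$ in the new model iff it does in the old one.
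\end{proof}

\section{Questions}

\begin{itemize}
\item Theorem~\ref{weak} covers the principles in the conjecture of \cite{LR}, but not every implication in \eqref{chain}. Do the others remain strict under Weak \FANF? In particular, do \FANc and Weak \FANF together imply \UCT?

\item Hypothesis $(*)$ is harmless for a consistency result. Can Heyting algebras for items 2--4 of Theorem~\ref{weak} be constructed in ZFC alone?

\item Can the stronger principle be made false in each case of Theorem~\ref{MP}?

\item For $n\ge2$, where does the fan theorem for monotone $\Pi^0_n$-bars lie? Does it imply \FANP{n-1}?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AF} A.~V. Arhangel'ski\u\i\ and S.~P. Franklin, Ordinal invariants for topological spaces, \emph{Michigan Math. J.} 15 (1968), 313--320.
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
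\bibitem{Bau} A. Bauer, An injection from the Baire space to natural numbers, \emph{Math. Structures Comput. Sci.} 25 (2015), 1484--1489.
\bibitem{Bee} M. Beeson, \emph{Foundations of Constructive Mathematics}, Springer, 1985.
\bibitem{B06} J. Berger, The logical strength of the uniform continuity theorem, in \emph{Logical Approaches to Computational Barriers}, LNCS 3988, Springer, 2006, 35--39.
\bibitem{B10} J. Berger, A separation result for varieties of Brouwer's fan theorem, in \emph{Proceedings of the 10th Asian Logic Conference}, World Scientific, 2010, 85--92.
\bibitem{BD} D. Bridges and H. Diener, The pseudocompactness of $[0,1]$ is equivalent to the uniform continuity theorem, \emph{J. Symbolic Logic} 72 (2007), 1379--1384.
\bibitem{DSR} G. Debs and J. Saint Raymond, Filter descriptive classes of Borel functions, \emph{Fund. Math.} 204 (2009), 189--213.
\bibitem{Die} H. Diener, \emph{Constructive Reverse Mathematics}, Habilitationsschrift, University of Siegen, 2018, arXiv:1804.05495.
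\bibitem{DL} H. Diener and I. Loeb, Sequences of real functions on $[0,1]$ in constructive reverse mathematics, \emph{Ann. Pure Appl. Logic} 157 (2009), 50--61.
\bibitem{Erd} P. Erd\H os, The dimension of the rational points in Hilbert space, \emph{Ann. of Math.} 41 (1940), 734--736.
\bibitem{FH} M. Fourman and J.~M.~E. Hyland, Sheaf models for analysis, in \emph{Applications of Sheaves}, LNM 753, Springer, 1979, 280--301.
\bibitem{Gra} R. Grayson, Heyting-valued models for intuitionistic set theory, in \emph{Applications of Sheaves}, LNM 753, Springer, 1979, 402--414.
\bibitem{HL} M. Hendtlass and R. Lubarsky, Separating fragments of WLEM, LPO, and MP, \emph{J. Symbolic Logic} 81 (2016), 1315--1343.
\bibitem{Kaw} T. Kawai, A continuity principle equivalent to the monotone $\Pi^0_1$ fan theorem, arXiv:1808.08076.
\bibitem{Kec} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
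\bibitem{Kun} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.
\bibitem{Lub} R. Lubarsky, Separating the Fan Theorem and its weakenings II, \emph{J. Symbolic Logic} 84 (2019), doi:10.1017/jsl.2019.1.
\bibitem{LD} R. Lubarsky and H. Diener, Separating the Fan Theorem and its weakenings, \emph{J. Symbolic Logic} 79 (2014), 792--813, arXiv:1510.02141.
\bibitem{LR} R. Lubarsky and M. Rathjen, Realizability models separating various fan theorems, arXiv:1510.02147.
\bibitem{Mos} J.~R. Moschovakis, A topological interpretation of second-order intuitionistic arithmetic, \emph{Compositio Math.} 26 (1973), 261--275.
\bibitem{YS} X. Yu and S. Simpson, Measure theory and weak K\"onig's lemma, \emph{Arch. Math. Logic} 30 (1990), 171--180.
\end{thebibliography}

\end{document}
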